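\documentclass[11pt,onecolumn,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\Pj{\mathcal{P}}
\def\eps{\epsilon}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{On Rate Tracking in Fading Multiple Access Channels -- The Optimal Tracking Neighborhood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how closely a policy that evaluates one subgradient per time slot can follow the utility-maximizing rates of an $M$-user fading Gaussian multiple access channel. The utility is concave and increasing, with subgradient bound $B$ and quadratic growth constant $A$, and the capacity region moves by at most $w$ per slot. With $L=B/A$, ParandehGheibi, Eryilmaz, Ozdaglar and M\'edard obtained a tracking neighborhood of radius of order $L^{5/6}w^{1/6}$. First, we show that gradient projection with a constant stepsize achieves the radius $3L^{3/4}w^{1/4}$. Second, we determine the smallest achievable radius, up to absolute constants, for all $M$, $L$ and $w$. For $M\ge3$ and slow fading, its square is $LwM\log(1+M^{-1}\sqrt{L/w})$, so the exponent $1/4$ cannot be improved uniformly in $M$. For very large $L$, a second regime appears, with exponent $3/10$. The lower bound holds for randomized policies. The upper bound also holds in mean square when $w$ is only the average speed of fading.
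\end{abstract}

\section{Introduction}

The capacity region of a multiple access channel moves with the fading, and so does the rate vector that maximizes a given utility over it. For a linear utility, the maximizer can be read off from the polymatroid structure of the region \cite{TH}. For a general concave utility, the \emph{greedy} policy, which picks the maximizer in every slot, has to solve a new convex program each time. ParandehGheibi \emph{et al.} \cite{PEOM,PEOMconf} proposed to spend only one gradient projection step per slot, and bounded the distance between the resulting rates and the greedy rates. Let $B$ bound the subgradients of the utility, let $A$ be its quadratic growth constant, and let $L=B/A$. Their main result \cite[Theorem 7]{PEOM} gives a tracking neighborhood of radius
\begin{equation}\label{old}
2(2L)^{2/3}\big(\hat w+\sqrt{L\hat w}\big)^{1/3},
\end{equation}
where $\hat w$ is the maximum speed of fading. For $\hat w\le L$, this is of order $L^{5/6}\hat w^{1/6}$. In terms of the average speed $\bar w$, the bound of \cite[Theorem 9]{PEOM} is at least $L^{7/8}\bar w^{1/8}$.

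In this paper, we find the optimal radius under the same assumptions on the utility. Below, $w$ may be either the maximum or the average speed of fading.

We first analyze gradient projection with a constant stepsize and no blocks. It tracks the greedy policy within $3L^{3/4}w^{1/4}$ (Theorem \ref{thm_gp}).

Second, we consider all policies that make one first-order query to the utility per slot. For $M\ge3$ users, the optimal radius is, up to absolute constants,
\begin{equation}\label{intro_main}
\min\Big\{L,\ \sqrt M L^2,\ \sqrt{LwM\log(1+N/M)}\Big\},
\end{equation}
where
\begin{equation}\label{N_def}
N=\max\big\{\xi^{2/5},\sqrt{\vartheta\xi}\big\},\qquad \xi=\frac Lw,\qquad \vartheta=\min\Big\{1,\frac{\log(2+\xi)}{L}\Big\}.
\end{equation}
For two users, the last term of (\ref{intro_main}) is replaced by $\sqrt{Lw}$ (Theorem \ref{thm_main}). There is no restriction on $L$ or $w$. The quantity $N$ acts as an effective number of users, and equals $\sqrt{L/w}$ when the fading is slow enough. The term $\xi^{2/5}$ arises because an increasing utility with quadratic growth cannot spread much rate over many strong users.

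We know of no earlier improvement of (\ref{old}) and no earlier lower bound for this problem. Tracking bounds for smooth time-varying problems are given in \cite{Madden,Subotic}. The work \cite{Sarkar} considers a fixed objective over changing sets, but the objective is known and the criteria are regret and movement. Our proofs are closer to the theory of oracle complexity \cite{NY}. In particular, Euclidean-Lipschitz optimization over an $\ell_1$ ball was recently settled up to logarithmic factors \cite{Bullins,MRG,Loginov}, and the factor $\vartheta$ reflects the same gain from an $\ell_1$ constraint. Our lower bound uses the nested-interval and string-guessing ideas of \cite{NY,BGP}. Static bounds do not transfer directly, because a tracking policy starts at the exact optimum, the utility must be increasing, and the feasible sets must be capacity regions. Other borrowed tools are credited where they are used.

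Section II gives the model. Section III bounds the number of queries needed in a non-fading channel. Section IV presents the tracking policies and the main theorem, Section V proves the lower bound, and Section VI concludes. Three technical lemmas are proved in the appendices.

As for notation, $x'$ is the transpose of $x$, $\|x\|$ is its Euclidean norm, and $x(S)=\sum_{i\in S}x_i$. The projection on a closed convex set $X$ is $\Pj_X$. Logarithms are natural. The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide only absolute constants. We write
$$\varphi(m,x)=m\log(1+x/m).$$
This function is positively homogeneous, nondecreasing in both arguments and subadditive in $x$, and it satisfies $\min\{m,x\}\log2\le\varphi(m,x)\le x$.

\section{System Model}

Let $\M=\{1,\ldots,M\}$, with $M\ge2$. In slot $n\ge0$, user $i$ has fixed power $P_i$, channel gain $H_i(n)\ge0$, and signal-to-noise ratio (SNR) $s_i(n)=H_i(n)P_i/N_0$. The capacity region is the polymatroid
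$$C_n=\big\{R\in\R^M_+: R(S)\le f_n(S)\ \text{for all } S\subseteq\M\big\},\qquad f_n(S)=\frac12\log\Big(1+\sum_{i\in S}s_i(n)\Big).$$
Its \emph{dominant face} consists of the points with $R(\M)=f_n(\M)$. We write $\Pj_n$ for $\Pj_{C_n}$.

\begin{definition}
The \emph{speed of fading} in slot $n$ is $W_n=\max_S|f_{n+1}(S)-f_n(S)|$. For $j\le n$, let $\Delta(j,n)=\Delta(n,j)=\sum_{t=j}^{n-1}W_t$.
\end{definition}

Thus $W_n$ is the distance between consecutive regions used in \cite{PEOM}. The maximum speed in (\ref{old}) is $\hat w=\frac12\sum_i\sup_n|s_i(n+1)-s_i(n)|$, and $W_n\le\hat w$. We make no statistical assumption on the fading unless stated.

The following conditions correspond to Assumptions 1, 2 and 4 of \cite{PEOM}.

\begin{assumption}\label{as1}
The utility $u:\R^M_+\to\R$ is concave and increasing in each coordinate. A \emph{query} at $R\in\R^M_+$ returns $u(R)$ and a subgradient $g$ with $\|g\|\le B$.
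\end{assumption}

\begin{assumption}\label{as2}
For every $n$, the greedy rate vector $\bar R_n=\arg\max_{R\in C_n}u(R)$ satisfies
$$u(\bar R_n)-u(R)\ge A\|\bar R_n-R\|^2\quad\text{for all }R\in C_n.$$
\end{assumption}

By scaling $u$, we take $B=1$ and $A=1/L$. Let $\ell_n(R)=u(\bar R_n)-u(R)$ be the loss at $R$. Since $u$ is $1$-Lipschitz,
\begin{equation}\label{growth}
\|R-\bar R_n\|^2\le L\,\ell_n(R)\quad\text{and}\quad\|R-\bar R_n\|\le L\qquad\text{for all }R\in C_n.
\end{equation}
In particular, $\|\bar R_n\|\le L$. Also, $\bar R_n$ lies on the dominant face.

\begin{definition}
A \emph{tracking policy} knows $M$, $L$ and $w$, and starts from $R_0=\bar R_0$. In each slot $n\ge1$, it observes the channel, makes one query, and chooses $R_n\in C_n$. It may be randomized, and its memory and arithmetic are not restricted. The \emph{optimal tracking radius} is
$$\mathcal E(M,L,w)=\inf\ \sup\ \sup_n\big(\E\|R_n-\bar R_n\|^2\big)^{1/2}.$$
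The infimum is over policies. The first supremum is over utilities, with their answers to queries, and deterministic channel sequences that satisfy Assumptions \ref{as1} and \ref{as2} and have $W_n\le w$ for all $n$.
\end{definition}

As in \cite{PEOM}, the guarantee is required in every slot. A purely asymptotic criterion would be trivial here, since a policy that queries a dense sequence eventually learns $u$.

\section{Rate Allocation in a Non-fading Channel}

In this section, the channel is fixed and we drop the index $n$. Let user 1 have the largest SNR, and put $f_{\max}=f(\{1\})$. Both $0$ and $f_{\max}e_1$ lie in $C$, so (\ref{growth}) gives the first of the bounds
\begin{equation}\label{fmax}
f_{\max}\le2L,\qquad f(S)\le f_{\max}+\tfrac12\log|S|\quad(S\ne\emptyset).
\end{equation}
The second follows from the formula for $f$. We begin with the weighted analysis of gradient projection from \cite{LSB}.

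\begin{lemma}\label{lem_gp}
Let $X\subseteq C$ be closed and convex with $0\in X$, and let $\Lambda>0$. Put $y_1=0$ and $y_{t+1}=\Pj_X\big(y_t+\frac{\Lambda}{t+1}g_t\big)$, where $g_t$ is the subgradient at $y_t$. For every $z\in X$,
\begin{equation}\label{gp_cert}
\sum_{t=1}^kt\Big[g_t'(z-y_t)-\frac{\|y_t-z\|^2}{\Lambda}\Big]+\frac{k(k+1)}{2\Lambda}\|y_{k+1}-z\|^2\le\frac{k\Lambda}2.
\end{equation}
If $X=C$ and $\Lambda=L$, then $\|y_{k+1}-\bar R\|\le L/\sqrt{k+1}$.
\end{lemma}

\begin{IEEEproof}
Let $d_t=\|y_t-z\|$. By nonexpansiveness, the $t$-th bracket is at most
$$\frac{(t-1)d_t^2-(t+1)d_{t+1}^2}{2\Lambda}+\frac{\Lambda}{2(t+1)}.$$
Multiply by $t$ and sum. For $z=\bar R$ and $\Lambda=L$, the brackets are nonnegative by concavity and (\ref{growth}).
\end{IEEEproof}

The next lemma finds a small set of users that carries most of the rate. It runs the same iteration on a reduced region and selects the users with large average subgradient.

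\begin{lemma}\label{lem_heavy}
Let $0<\mu\le L$. With $O(L^2/\mu^2)$ queries, one can find a set $T\subseteq\M$ of size $O(L^2/\mu^2)$ such that $x(\M\setminus T)\le2\mu$ for every $x\in C$ with
$$\|x-\bar R\|\le\frac{\mu^2}{32L},\qquad x(\M)\le f_{\max}+\mu.$$
\end{lemma}

\begin{IEEEproof}
If $f_{\max}\le\mu$, take $T=\emptyset$. Otherwise, let $X=\{y\in C:y(\M)\le f_{\max}-\mu\}$. For $y\in X$, the point $y+\mu e_1$ is in $C$ and has no larger loss than $y$. By (\ref{growth}), both points are within $\sqrt{L\ell(y)}$ of $\bar R$. Hence
\begin{equation}\label{slack}
\mu\le2\sqrt{L\ell(y)}\qquad\text{for all }y\in X.
\end{equation}
Run the iteration of Lemma \ref{lem_gp} with $\Lambda=98L$ and $k=\lceil1568L^2/\mu^2\rceil$. Let $\bar g=\frac2{k(k+1)}\sum_ttg_t$ and $T=\{i:\bar g_i>\mu/(64L)\}$. Since $\|\bar g\|\le1$, we have $|T|\le(64L/\mu)^2$.

Suppose that some $x$ as in the statement has $x(\M\setminus T)>2\mu$. Obtain $z$ from $x$ by removing a total rate of $2\mu$ from users outside $T$. Then $z\in X$, $\|z-\bar R\|\le3\mu$, and
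\begin{equation}\label{heavy_up}
\bar g'(\bar R-z)\le\frac{\mu^2}{32L}+2\mu\cdot\frac\mu{64L}=\frac{\mu^2}{16L}.
\end{equation}
On the other hand, (\ref{slack}) gives $\|y_t-z\|\le\sqrt{L\ell(y_t)}+3\mu\le7\sqrt{L\ell(y_t)}$. Therefore,
$$g_t'(\bar R-y_t)\ge\ell(y_t)\ge\frac{\mu^2}{8L}+\frac{\|y_t-z\|^2}{\Lambda}.$$
Averaging with weights proportional to $t$ and using (\ref{gp_cert}), we get $\bar g'(\bar R-z)\ge\frac{\mu^2}{8L}-\frac{\Lambda}{k+1}>\frac{\mu^2}{16L}$. This contradicts (\ref{heavy_up}).
\end{IEEEproof}

Such sets are useful because a cutting plane method can exploit $\ell_1$ bounds on groups of coordinates.

\begin{lemma}\label{lem_cut}
Suppose we are given $\eps>0$, a point $x^0$, a partition of $\M$ into nonempty groups $G_j$, and numbers $\beta_j>0$. Suppose that some unknown $x^*$ satisfies $\|x^*-\bar R\|\le\eps$ and $\sum_{i\in G_j}|x^*_i-x^0_i|\le\beta_j$ for all $j$. Then
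$$\Big\lceil10\sum_j\varphi\big(|G_j|,\beta_j/\eps\big)\Big\rceil$$
queries suffice to find $y\in C$ with $\ell(y)\le10\eps$.
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app_cut}.
\end{IEEEproof}

\begin{theorem}\label{thm_static}
Let $0<\eps\le L$, $\zeta=L/\eps$, and
\begin{equation}\label{D_def}
D=\zeta^{2/3}+\zeta\min\{1,\log(2+\zeta)/L\}.
\end{equation}
There is a deterministic algorithm that uses $O(\varphi(M,D))$ queries and finds $y\in C$ with $\|y-\bar R\|\le\sqrt{10L\eps}$.
\end{theorem}

\begin{IEEEproof}
First let $L\le\log(2+\zeta)$, so that $D\ge\zeta$. If $M\ge\zeta$, then $\lceil\zeta\rceil\lesssim\varphi(M,\zeta)$ steps of Lemma \ref{lem_gp} suffice. If $M<\zeta$, then $M\lesssim\varphi(M,\zeta)$ steps give a point $x^0$ with $\|x^0-\bar R\|_1\le\sqrt M\|x^0-\bar R\|\le L$. We then apply Lemma \ref{lem_cut} with one group and $x^*=\bar R$.

Now let $L>\log(2+\zeta)$, so that $L>1$. By (\ref{fmax}), the $j$-th largest coordinate of $\bar R$ is at most $(2L+\frac12\log j)/j\le2Lj^{-3/4}$. Let $x^*$ keep the $J=\lceil64\zeta^4\rceil$ largest coordinates of $\bar R$ and be zero elsewhere. Then $x^*\in C$ and
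$$\|x^*-\bar R\|^2\le8L^2/\sqrt J\le\eps^2,\qquad x^*(\M)\le f_{\max}+\tfrac12\log J.$$
Put
$$Z=\zeta^{2/3},\qquad d=\min\{M,Z\},\qquad\mu_*=\max\big\{6L/\sqrt d,\ \tfrac12\log J\big\}.$$
For each $j\ge0$ with $\mu_j:=2^{-j}L\ge\mu_*$, run Lemma \ref{lem_heavy} with $\mu=\mu_j$ to obtain a set $T_j$. Its conclusion applies to $x^*$, since $\mu_j^2/(32L)\ge L/d\ge\eps$. All these $j$ satisfy $4^j\le d$, so the runs use $O(d)=O(\varphi(M,Z))$ queries in total.

Let $G_j=T_j\setminus\bigcup_{i<j}T_i$, and let $G_*$ contain the remaining users. Then
$$|G_j|\lesssim4^j,\qquad x^*(G_j)\le4\mu_j,\qquad x^*(G_*)\le4\mu_*.$$
For $G_0$, and for $G_*$ when no $j$ qualifies, these bounds follow from $x^*(\M)\le2L+\mu_*$. In the other cases they follow from Lemma \ref{lem_heavy}.

Apply Lemma \ref{lem_cut} with $x^0=0$ to the nonempty groups. The groups $G_j$ cost at most a constant times
$$\sum_{4^j\le d}4^j\log\big(1+(Z/4^j)^{3/2}\big)\le\frac32\sum_{4^j\le d}4^j\Big[\log\Big(1+\frac Zd\Big)+\log\frac d{4^j}\Big]\lesssim\varphi(d,Z)\le\varphi(M,Z).$$
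The group $G_*$ costs at most a constant times
$$\varphi\big(M,\zeta/\sqrt d\big)+\varphi\big(M,\zeta\log(2+\zeta)/L\big).$$
The second term is at most $\varphi(M,D)$. The first equals $\varphi(M,Z)$ if $d=Z$, and equals $M\log(1+(Z/M)^{3/2})\le\frac32\varphi(M,Z)$ if $d=M$. Finally, (\ref{growth}) converts the loss bound into the stated distance bound.
\end{IEEEproof}

\section{Dynamic Rate Allocation in a Fading Channel}

We first record how the regions and the greedy rates move. The following is a variant of Lemmas 6 and 11 of \cite{PEOM}.

\begin{lemma}\label{lem_move}
Let $\Delta=\Delta(j,n)$.
\begin{itemize}
\item[(a)] If $x\in C_j$, then $\|x-\Pj_n(x)\|\le\Delta$.
\item[(b)] If $z\in C_n$ and $\|z-\bar R_j\|\le\Delta$, then $\ell_n(z)\le2\Delta$.
\item[(c)] $\|\bar R_j-\bar R_n\|\le3\sqrt{L\Delta}$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $y$ be a maximal point of $C_n$ with $y\le x$. Each $i$ with $y_i<x_i$ belongs to a set $S$ with $y(S)=f_n(S)$. By submodularity, the union $T$ of all such sets satisfies $y(T)=f_n(T)$. Hence $\|x-y\|_1=x(T)-y(T)\le f_j(T)-f_n(T)\le\Delta$, which proves (a).

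For (b), note that $u(\bar R_n)\le u(\Pj_j(\bar R_n))+\Delta\le u(\bar R_j)+\Delta\le u(z)+2\Delta$.

For (c), take $z=\Pj_n(\bar R_j)$. Since $0\in C_n$, we have $\|z-\bar R_j\|\le\min\{\Delta,L\}\le\sqrt{L\Delta}$. Also, $\|z-\bar R_n\|\le\sqrt{2L\Delta}$ by (b) and (\ref{growth}).
\end{IEEEproof}

\subsection{Constant Stepsize Policy}

Let $\tilde\Pj_n$ be any map into $C_n$ with $\|\tilde\Pj_n(y)-z\|\le\|y-z\|$ for all $z\in C_n$. These are the two properties for which the approximate projection of \cite{PEOM} was designed. The exact projection has them too.

\begin{definition}
[Constant Stepsize Policy] For $0<\rho\le1$, let $R_{t+1}=\tilde\Pj_{t+1}(R_t+\rho Lg_t)$, where $g_t$ is the subgradient at $R_t$.
\end{definition}

The greedy point can move by about $\sqrt{Lw}$ in one slot, and adding up these moves is wasteful. We compare the iterates instead with a slow path that ends at the greedy point. Moving reference points are also used in \cite{ZG}.

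\begin{theorem}\label{thm_gp}
Under Assumptions \ref{as1} and \ref{as2}, the constant stepsize policy satisfies
\begin{equation}\label{gp_path}
\|R_n-\bar R_n\|^2\le\rho L^2+12L\sum_{t<n}(1-\rho)^{n-1-t}W_t .
\end{equation}
Let $\rho=\min\{1,\sqrt{12w/L}\}$. If $W_t\le w$ for all $t$, then $\|R_n-\bar R_n\|\le3L^{3/4}w^{1/4}$ for all $n$. If only $\E W_t\le w$, the same bound holds in root mean square.
\end{theorem}

\begin{IEEEproof}
Fix $n$. Let $z_n=\bar R_n$, and let $z_t=\Pj_t(z_{t+1})$ for $t<n$. By Lemma \ref{lem_move}, $\|z_t-z_{t+1}\|\le W_t$ and $\ell_t(z_t)\le2\Delta(t,n)$. Put $d_t=\|R_t-z_t\|$ and $\tilde d_t=\|R_t+\rho Lg_t-z_t\|$. By (\ref{growth}), $d_t^2\le2L\ell_t(R_t)+2L\ell_t(z_t)$. Hence, by concavity,
\begin{align*}
\tilde d_t^2&\le d_t^2-2\rho L\big(\ell_t(R_t)-\ell_t(z_t)\big)+\rho^2L^2\\
&\le(1-\rho)d_t^2+8\rho L\Delta(t,n)+\rho^2L^2 .
\end{align*}
Since $d_{t+1}\le\tilde d_t+W_t$ and $d_{t+1}\le2L$, we have $d_{t+1}^2\le\tilde d_t^2+4LW_t$. Moreover, $d_0^2\le2L\Delta(0,n)$. When this recursion is unrolled, the constant terms sum to at most $\rho L^2$. The coefficient of $W_t$ is
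$$2L(1-\rho)^n+8L\big[(1-\rho)^{n-1-t}-(1-\rho)^n\big]+4L(1-\rho)^{n-1-t}\le12L(1-\rho)^{n-1-t}.$$
This proves (\ref{gp_path}). If $12w\le L$, the right side of (\ref{gp_path}), or its mean, is at most $2\sqrt{12}\,L^{3/2}w^{1/2}$. If $12w>L$, the claim follows from (\ref{growth}).
\end{IEEEproof}

With $w=\hat w$, this radius is smaller than (\ref{old}) for all values of the parameters.

\subsection{Optimal Tracking Policy}

We now state the main result. With $N$ as in (\ref{N_def}), define
\begin{equation}\label{Psi}
k^*=\begin{cases}\varphi(M,N),&M\ge3,\\1,&M=2,\end{cases}\qquad\Psi(M,L,w)=\min\big\{L,\ \sqrt ML^2,\ \sqrt{Lwk^*}\big\}.
\end{equation}

\begin{theorem}\label{thm_main}
For all $M\ge2$, $L>0$ and $w>0$, we have $\mathcal E(M,L,w)\asymp\Psi(M,L,w)$. More precisely, under Assumptions \ref{as1} and \ref{as2} the following hold.
\begin{itemize}
\item[(a)] There is a deterministic policy with $\|R_n-\bar R_n\|\lesssim\Psi$ for all $n$ whenever $W_t\le w$ for all $t$. If the fading is random and $\E W_t\le w$ for all $t$, the same policy satisfies $\E\|R_n-\bar R_n\|^2\lesssim\Psi^2$.
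\item[(b)] For every randomized policy, there are a utility, a deterministic channel sequence with $W_t\le w$, and a slot $n$ such that $\E\|R_n-\bar R_n\|\gtrsim\Psi$. This holds even if the policy knows the channel sequence in advance and may choose infeasible rates. If $\Psi\le1$, the channel sequence can be chosen with $\hat w\le w$.
\end{itemize}
\end{theorem}

Two special cases illustrate the formula for $M\ge3$. If $L/w\ge\max\{e^L,L^{-4}\}$, which holds for every fixed $L$ once the fading is slow enough, then
$$\mathcal E^2\asymp LwM\log\Big(1+\frac1M\sqrt{\frac Lw}\Big).$$
In this range, $\mathcal E\asymp L^{3/4}w^{1/4}$ for $M\ge\sqrt{L/w}$, so the constant stepsize policy is optimal. If instead $\xi\ge1$, $L\ge\xi^{1/5}\log(2+\xi)$ and $M\ge\xi^{2/5}$, then $\mathcal E\asymp L^{7/10}w^{3/10}$.

For $w\ge L$, we have $k^*\ge\xi\log2$, and so $\Psi\asymp\min\{L,\sqrt ML^2\}$. The upper bound of this order needs no assumption on the speed, as shown below, and the lower bound for $w=L$ covers all larger $w$. We may therefore assume $w\le L$ from now on. Then
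\begin{equation}\label{ranges}
1\le N\le\sqrt\xi,\qquad\log2\le k^*\le N .
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm_main}(a)]
It suffices to give one policy for each term of $\Psi$.

\emph{The first two terms.} Choose any point $R_n$ of the dominant face. Its error is at most $L$ by (\ref{growth}). The second term is smaller only if $\sqrt ML<1$. In that case, $f_n(\M)=\bar R_n(\M)\le\sqrt ML<1$, so the total SNR satisfies $\Sigma=e^{2f_n(\M)}-1\le7\sqrt ML$. Every point $R$ of the dominant face satisfies
$$\frac{s_i(n)}{2(1+\Sigma)}\le f_n(\M)-f_n(\M\setminus\{i\})\le R_i\le\frac{s_i(n)}2 .$$
Hence the $i$-th coordinates of $R_n$ and $\bar R_n$ differ by at most $\Sigma$ times that of $\bar R_n$. This gives $\|R_n-\bar R_n\|\le\Sigma L\le7\sqrt ML^2$.

\emph{The third term, $M=2$.} Parametrize the dominant face by the rate of user 1, and keep an interval $I_n$ that contains the greedy value of this rate. Initially it is a single point. In slot $n$, enlarge $I_{n-1}$ by $3\sqrt{LW_{n-1}}$ on each side and intersect it with the range of the current face. By Lemma \ref{lem_move}(c), the result contains the greedy value. Let $R_n$ be the point of the face at its midpoint, and query there. By concavity, the sign of $g_1-g_2$ identifies a half that contains the greedy value. Call this half $I_n$. Then $|I_n|\le|I_{n-1}|/2+3\sqrt{LW_{n-1}}$, so
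$$\|R_n-\bar R_n\|\le\sqrt2\,|I_n|\le3\sqrt2\sum_{t<n}2^{-(n-1-t)}\sqrt{LW_t}.$$
Both claims follow, the second by Minkowski's inequality.

\emph{The third term, $M\ge3$.} Apply Theorem \ref{thm_static} with $\eps=wk^*$, which is at most $L$ by (\ref{ranges}). Here $\zeta=\xi/k^*\le2\xi$. Since $\xi\le N^{5/2}$, $\vartheta\xi\le N^2$ and $k^*\le N$, we have
$$D\le\frac{N^{5/3}}{(k^*)^{2/3}}+\frac{2\vartheta\xi}{k^*}\le\frac{3N^2}{k^*}.$$
With $x=N/M$, we have $N/k^*=x/\log(1+x)\le1+x$. Thus
$$\varphi(M,D)\le3M\log\big(1+x(1+x)\big)\le6k^*.$$
The algorithm therefore needs at most $k$ queries, for a fixed integer $k\lesssim k^*$.

In slots $jk+1,\ldots,(j+1)k$, run the algorithm on the region $C_{jk}$, with one query per slot, and call its output $y_j$. In the following $k$ slots, choose $R_n=\Pj_n(y_j)$. In the first $k$ slots, choose $R_n=\Pj_n(\bar R_0)$. By nonexpansiveness and Lemma \ref{lem_move}(c),
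$$\|R_n-\bar R_n\|\le\sqrt{10Lwk^*}+3\sqrt{L\,\Delta\big(\max\{n-2k,0\},n\big)}.$$
The quantity $\Delta$, or its mean, is at most $2kw$. Both claims follow.
\end{IEEEproof}

The policy of \cite[Theorem 9]{PEOM} may make many queries in one slot, provided that it makes one per slot in the long run. With this freedom, the bound $O(\sqrt{L\bar wk^*})$ for $M\ge3$ holds surely in every slot. Take $w=\bar w\le L$ above, rerun the algorithm whenever the sum of the $W_t$ since the last run reaches $k\bar w$, and project the latest output on $C_n$. This uses at most $\Delta(0,n)/\bar w$ queries by slot $n$.

\section{Lower Bound on the Tracking Neighborhood}

We construct two utilities that have the same greedy point in slot $0$ and distant greedy points in slot $k$, and that $k$ queries are unlikely to tell apart. Three lemmas are needed. The first shows that a symmetric dominant face contains a large cube.

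\begin{lemma}\label{lem_face}
Let $m$ users have equal SNR and sum capacity $F$. If the entries of $z\in\R^m$ sum to zero and $\|z\|_\infty\le m^{-1}\log\cosh F$, then $(F/m)\mathbf 1+z$ lies in their capacity region.
\end{lemma}

\begin{IEEEproof}
The slack of $(F/m)\mathbf 1$ in a constraint on $j$ users is $\frac12\log\big(1+\frac jm(e^{2F}-1)\big)-\frac jmF$. As a function of real $j\in[0,m]$, it is concave, vanishes at both ends, and equals $\frac12\log\cosh F$ at $m/2$. It is therefore at least $\min\{j,m-j\}\,m^{-1}\log\cosh F$, which bounds the sum of any $j$ entries of $z$. The rates are nonnegative because $\log\cosh F\le F$.
\end{IEEEproof}

The second is a form of Kashin's theorem \cite{Kashin}. It provides directions with small entries, which we need in order to keep the utility increasing.

\begin{lemma}\label{lem_kashin}
There is an absolute integer $K_0\ge2$ with the following property. If $m\ge K_0q$, there is a $q\times m$ matrix $V$ with entries in $\{0,\pm m^{-1/2}\}$ and $V\mathbf 1=0$ such that every $y\in\R^q$ equals $Vz$ for some $z$ with $\mathbf 1'z=0$ and $\|z\|_\infty\le5\|y\|/\sqrt m$.
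\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app_kashin}.
\end{IEEEproof}

The third describes a convex function whose negative values are hard to find. Let $\sigma_{i,j}$, for $1\le i\le d$ and $1\le j\le h$, be independent uniform signs. Put $\theta_{i,l}=2\sum_{j=1}^l\sigma_{i,j}4^{-j}$, and define on $\R^{d+1}$
\begin{equation}\label{chi}
\chi(x_0,\ldots,x_d)=\max_{1\le i\le d,\ 0\le l\le h}4^{-l}\big(|x_i-\theta_{i,l}x_0|-4^{-l}x_0\big).
\end{equation}
A query to $\chi$ returns the value and a fixed choice of subgradient of the first maximal piece, in the lexicographic order of $(i,l)$.

\begin{lemma}\label{lem_hide}
We have $\chi(x)\ge-16^{-h}x_0$ for all $x$, and $\chi(1,\theta_{1,h},\ldots,\theta_{d,h})\le-16^{-h}/3$. For any algorithm, with probability at least $1/2$, the function $\chi$ is nonnegative at each of the first $\lceil dh/2\rceil$ query points.
\end{lemma}

\begin{IEEEproof}
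See Appendix \ref{app_hide}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm_main}(b)]
It suffices to force an error of order $\Psi(M,L,w)$ with instances that have $A=1/L$, $B\le K$ and speed at most $Kw$, for an absolute constant $K\ge1$. Indeed, we may then apply the construction to $(L/K,w/K)$ and use
$$K^{-2}\Psi(M,L,w)\le\Psi(M,L/K,w/K)\le\Psi(M,L,w).$$
Put $r=\Psi$ and $\eps=r^2/L$. Then $\eps\le r\le L$ and $\eps\le wk^*$.

\emph{Step 1: Parameters.} If $M=2$, let $k=1$. For $M\ge3$, let $d=1$ if $M<2K_0+3$, and let $d=\min\{\lfloor N\rfloor,\lfloor(M-3)/(2K_0)\rfloor\}$ otherwise. Thus $d\asymp\min\{M,N\}$ and $d\le\min\{M,N\}$. Put
$$t=N/d\ge1,\qquad h=1+\big\lfloor\tfrac1{16}\log_2t\big\rfloor,\qquad k=\lceil dh/2\rceil,\qquad a=16^h\eps.$$
Then $16^h\le16t^{1/4}$ and $k^*\lesssim d\log(1+t)\lesssim\min\{k,dt^{1/4}\}$. In particular, $\eps/k\lesssim w$, which also holds for $M=2$. We claim that
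\begin{equation}\label{three}
r\sqrt d\le L,\qquad a\sqrt d\lesssim r,\qquad ad\lesssim L/\sqrt d+\log(2d).
\end{equation}
The first bound follows from $dr^2\le LwN^2\le L^2$. For the second,
$$a^2d/r^2=256^h\eps d/L\lesssim wd^2t^{3/4}/L\le wN^2/L\le1.$$
For the third, $ad\lesssim wd^2t^{1/2}=wN^2t^{-3/2}$. If $N=\xi^{2/5}$, then $wN^2=L/\sqrt N\le L/\sqrt d$. Otherwise, $wN^2\le\log(2+\xi)\lesssim\log(2dt)$, and $t^{-3/2}\log(2dt)\lesssim\log(2d)$.

\emph{Step 2: The channel.} Split the users into groups $G_1,G_2,G_3$ of sizes $m_1,m_2,m_3$, ignoring empty groups. Let $m_1=\min\{M,3\}$, and choose $m=m_2$ as follows.
\begin{itemize}
\item[(A)] If $M<2K_0+3$, let $m=0$.
\item[(B)] If $M\ge2K_0+3$ and $L\ge1$, let $m=2K_0d$.
\item[(C)] If $M\ge2K_0+3$ and $L<1$, let $m=\min\{M-3,\lceil2K_0/r^2\rceil\}$.
\end{itemize}
In cases (B) and (C), we have $2K_0d\le m\le M-3$, using (\ref{three}). Put
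$$F_1=\min\{L,1+r\}\ge\eps,\qquad s=e^{2L/\sqrt m}-1,\qquad F_2=\tfrac12\log(1+ms).$$
The users of $G_1$ have equal SNR, chosen so that
$$f_n(G_1)=F_1-\eps\max\{1-n/k,0\}.$$
Each user of $G_2$ has the constant SNR $se^{2F_1}$, and the users of $G_3$ have SNR zero. For each $S$, the quantity $e^{2f_n(S)}$ is an affine function of $e^{2f_n(G_1)}$ with nonnegative coefficients. Hence $W_n\le\eps/k\lesssim w$. Also, $\hat w\le e^{2F_1}\eps/k$, which is $O(w)$ when $r\lesssim1$.

Every single-user capacity in $G_j$ is at most $b_j:=K_1L/\sqrt{m_j}$, for an absolute constant $K_1$. For $G_1$, this follows from $F_1\le L$. For $G_2$ in case (B),
$$\tfrac12\log(1+se^{2F_1})\le r+\tfrac12\log(1+e^2s)\le r+e^2L/\sqrt m,$$
and $r\lesssim L/\sqrt m$ by (\ref{three}). In case (C), $F_1\le1$ and the term $r$ is not needed.

Let $c_n$ equal $f_n(G_1)/m_1$ on $G_1$, equal $(f_n(G_1\cup G_2)-f_n(G_1))/m$ on $G_2$, and vanish on $G_3$. Call a vector \emph{balanced} if it sums to zero on $G_1$ and on $G_2$ and vanishes on $G_3$. Decode $G_2$ first, treating $G_1$ as noise, and apply Lemma \ref{lem_face} to each group. This shows that $c_n\in C_n$, and that $c_k+z\in C_k$ for every balanced $z$ whose entries on $G_j$ are at most $\rho_j:=m_j^{-1}\log\cosh F_j$ in absolute value, $j=1,2$. We claim that
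\begin{equation}\label{radii}
\rho_1\gtrsim r\ \text{ in (A) and (B)},\qquad\rho_2\gtrsim a\ \text{ in (B)},\qquad\rho_2\gtrsim r/\sqrt m\ \text{ in (C)}.
\end{equation}
To see this, use $\log\cosh F\asymp\min\{F,F^2\}$ and $F_2\ge\max\{L/\sqrt m,\frac12\log(1+2L\sqrt m)\}$.
\begin{itemize}
\item If $L\ge1$, then $F_1\ge\max\{1,r\}$. If $L<1$ in case (A), then $F_1^2=L^2\ge r/\sqrt M\gtrsim r$.
\item In case (B), $F_2\gtrsim L/\sqrt d+\log(2d)$, so $\log\cosh F_2\gtrsim ad$ by (\ref{three}).
\item In case (C), $\log\cosh F_2\gtrsim\min\{1,L^2m\}$. Here $r\sqrt m\lesssim1$ and $L^2\sqrt m\gtrsim\min\{L^2\sqrt M,L^2/r\}\ge r$, so $\log\cosh F_2\gtrsim r\sqrt m$.
\end{itemize}

\emph{Step 3: A hidden direction.} For $M\ge3$, choose balanced vectors $v_0,\ldots,v_d$ of norm at most one. In case (A), $v_0$ and $v_1$ are orthonormal and supported on $G_1$. In case (B), $v_0$ is a unit vector supported on $G_1$, and $v_1,\ldots,v_d$ are the rows of a matrix from Lemma \ref{lem_kashin}, placed on $G_2$. In case (C), all $d+1$ vectors are such rows. Define
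$$\psi(R)=\chi\big((a/r)\,v_0'R,\ v_1'R,\ldots,v_d'R\big).$$
For $M=2$, take a balanced unit vector $v_0$ and one uniform sign $\sigma$, and define $\psi(R)=-\sigma(\eps/r)v_0'R$. In all cases, $\psi$ has the following properties.
\begin{itemize}
\item[(i)] It is convex and positively homogeneous, and $\psi(R+c_n)=\psi(R)$. Its subgradients have entries $O(1/\sqrt{m_j})$ on $G_j$.
\item[(ii)] $\psi(x)\ge-\eps\|x\|/r$ for all $x$.
\item[(iii)] There is a balanced $z$ with $\psi(z)\le-\eps/3$, $\|z\|\lesssim r$, and entries $O(\rho_j)$ on $G_j$ for $j=1,2$.
\item[(iv)] For any algorithm, with probability at least $1/2$, the first $k$ query points all have $\psi\ge0$.
\end{itemize}
For $M=2$, these are immediate, with $z=\sigma rv_0$. For $M\ge3$, property (i) follows from (\ref{chi}) and $a\lesssim r$, while (ii) and (iv) follow from Lemma \ref{lem_hide}. For (iii), that lemma shows that it is enough to solve $v_0'z=r$ and $v_i'z=a\theta_{i,h}$, where $|\theta_{i,h}|\le1$. In case (A), take $z=rv_0+a\theta_{1,h}v_1$. In case (B), add to $rv_0$ the solution given by Lemma \ref{lem_kashin}, whose entries are at most $5a\sqrt{d/m}$. In case (C), that lemma gives a solution with entries at most $5\sqrt{(r^2+a^2d)/m}$. The required bounds follow from (\ref{three}) and (\ref{radii}).

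\emph{Step 4: The utilities.} Let $q_j(x)=x^2$ on $[0,b_j]$, continued along its tangent for $x>b_j$. For a large absolute constant $K_2$, put $p_1=2K_2$ and $p_j=K_2/\sqrt{m_j}$ for $j=2,3$. Define
$$u_0(R)=\sum_j\sum_{i\in G_j}\big(p_jR_i-q_j(R_i)/L\big),\qquad\tau(R)=R(G_1)-f_0(G_1),$$
$$u^+=u_0+\min\{\tau,-\psi\},\qquad u^-=u_0+\min\{\tau,-\psi,0\}.$$
The slope of $q_j/L$ lies in $[0,2K_1/\sqrt{m_j}]$. By (i), for $K_2$ large enough, $u^+$ and $u^-$ are concave and strictly increasing, with subgradients of norm $O(1)$. The functions $u^\pm(R)+\|R\|^2/L$ are concave on every $C_n$, so Assumption \ref{as2} holds with $A=1/L$. A query to $u^+$ is answered using one query to $\psi$. Wherever $\psi\ge0$, we give the same answer for $u^-$. This is valid because $u^-\le u^+$, with equality at such points.

The gradient of $u_0$ at $c_n$ is positive, is constant on each group, and is larger on $G_1$ than on $G_2$. The constraints for $G_1$ and $G_1\cup G_2$ are tight at $c_n$. Hence $c_n$ maximizes $u_0$ over $C_n$.

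\emph{Step 5: The greedy points.} On $C_0$ we have $\tau\le0$, while $\tau(c_0)=\psi(c_0)=0$. So $c_0$ is the greedy point in slot $0$ for both utilities and for all signs. It gives the policy no information.

In slot $k$, we have $\tau(c_k)=\eps$ and $\psi(c_k)=0$, so the greedy point of $u^-$ is $c_k$. Now take $z$ from (iii). For a small enough absolute constant $\eta\in(0,1]$, we have $c_k+\eta z\in C_k$ and
$$u^+(c_k+\eta z)\ge u_0(c_k)-\frac{\eta^2\|z\|^2}L+\frac{\eta\eps}3\ge u_0(c_k)+\frac{\eta\eps}6 .$$
Since $u_0\le u_0(c_k)$ on $C_k$, the greedy point $\bar R^+$ of $u^+$ satisfies $\psi(\bar R^+)\le-\eta\eps/6$. By (i) and (ii),
$$\|\bar R^+-c_k\|\ge\eta r/6 .$$

Run the policy on $u^+$ and on $u^-$ with the same internal randomness. By (iv), with probability at least $1/2$ the two runs receive identical answers up to slot $k$, and so choose the same $R_k$. The two expected errors in slot $k$ therefore sum to at least $\eta r/12$. For some fixed signs, one of the two utilities gives an expected error of at least $\eta r/24$.
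\end{IEEEproof}

\section{Conclusion}

We determined, up to absolute constants, how closely the greedy rate allocation can be tracked with one query per slot, for every number of users, every ratio $B/A$, and every speed of fading. The same expression governs the maximum and the average speed. With many users and slow fading, gradient projection with a constant stepsize is already optimal.

The general upper bound counts queries only. The policy that attains it computes centroids, which is far more expensive than a projection. We do not know whether an iteration as cheap as gradient projection attains the optimal radius in the remaining regimes.

\appendices

\section{Proof of Lemma \ref{lem_cut}}\label{app_cut}

We use the center of gravity method \cite{Levin,Newman} with a Laplace weight, together with two published facts.
\begin{itemize}
\item Under a log-concave probability density, every halfspace that contains the centroid has probability at least $1/e$ \cite[Lemma 5.12]{LV}.
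\item For a centered Gaussian vector $(Y_1,\ldots,Y_k)$ and $c>0$, we have $\Pr(\max_t|Y_t|\le c)\ge\prod_t\Pr(|Y_t|\le c)$ \cite{Sidak}.
\end{itemize}
Passing from Gaussian to Laplace measures by mixing is also a known device; see \cite{ENT}.

Let $\Gamma=2\sum_j\varphi(|G_j|,\beta_j/\eps)$ and $k=\lceil5\Gamma\rceil$. For $i\in G_j$, put $\lambda_i=\eps+\beta_j/|G_j|$. Let $\pi$ and $\pi^*$ be the probability measures with densities
$$\prod_i\frac{e^{-|x_i-x^0_i|/\lambda_i}}{2\lambda_i}\qquad\text{and}\qquad\prod_i\frac{e^{-|x_i-x^*_i|/\eps}}{2\eps},$$
respectively. Since $\lambda_i\ge\eps$ and $y/(1+y)\le\log(1+y)$, the triangle inequality gives
\begin{equation}\label{ratio}
\log\frac{d\pi^*}{d\pi}\le\sum_i\Big(\log\frac{\lambda_i}\eps+\frac{|x^*_i-x^0_i|}{\lambda_i}\Big)\le\Gamma .
\end{equation}

Start with $Q_0=\R^M$. For $t=1,\ldots,k$, let $m_t$ be the centroid of $\pi$ restricted to $Q_{t-1}$. Query at $y_t=\Pj_C(m_t)$ to obtain $g_t$. If $g_t=0$, then $y_t$ is optimal and we stop. Otherwise, put $a_t=y_t-m_t$ if $\|y_t-m_t\|\ge5\eps$, and $a_t=g_t$ if not. Let
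$$Q_t=Q_{t-1}\cap\{x:a_t'(x-m_t)\ge0\}.$$
Output the point $y_t$ of largest utility. By the first fact, $0<\pi(Q_k)\le(1-1/e)^k\le e^{-0.458k}$.

Suppose that $\ell(y_t)>10\eps$ for all $t$. If $a_t=y_t-m_t$, the projection inequality gives $a_t'(\bar R-m_t)\ge\|a_t\|^2\ge5\eps\|a_t\|$. If $a_t=g_t$, concavity gives $a_t'(\bar R-m_t)\ge\ell(y_t)-5\eps\|a_t\|\ge5\eps\|a_t\|$. Writing $\hat a_t=a_t/\|a_t\|$ and using $\|x^*-\bar R\|\le\eps$, we obtain
$$Q_k\supseteq\big\{x:|\hat a_t'(x-x^*)|\le4\eps\ \text{for all }t\big\}.$$

Under $\pi^*$, we may write $x_i-x_i^*=\eps\sqrt{2E_i}\,Z_i$, with independent unit exponentials $E_i$ and standard normals $Z_i$. Given the $E_i$, the variable $\hat a_t'(x-x^*)/\eps$ is Gaussian with variance $\nu_t=2\sum_i\hat a_{t,i}^2E_i$, and $\E\nu_t=2$. A standard normal variable $Z$ satisfies
$$\Pr(|Z|\le c)\ge1-e^{-c^2/2}\ge(1+2/c^2)^{-1}\ge e^{-2/c^2}.$$
By the second fact and Jensen's inequality,
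$$\pi^*(Q_k)\ge\E\exp\Big(-\sum_t\nu_t/8\Big)\ge e^{-k/4}.$$
With (\ref{ratio}), this gives $e^{-\Gamma-k/4}\le e^{-0.458k}$. Hence $\Gamma\ge0.208k>\Gamma$, a contradiction. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem_kashin}}\label{app_kashin}

Let $p=\lfloor m/2\rfloor\ge m/3$, and let $U$ be a $q\times p$ matrix of independent uniform signs. For a unit vector $y$, the quantity $\|U'y\|_1/p$ is an average of $p$ independent copies of the absolute value of a Rademacher sum. This variable is subgaussian with an absolute constant. Its second moment is $1$ and its fourth moment is at most $3$, so its mean lies in $[1/\sqrt3,1]$. Hence $\|U'y\|_1/p\in[1/2,3/2]$ with probability at least $1-2e^{-cp}$, for an absolute $c>0$.

The unit sphere has a $1/10$-net of size at most $21^q$. If $K_0$ is large enough, some $U$ therefore satisfies these bounds on the whole net. Approximating by net points shows that, on the sphere, the maximum of $\|U'y\|_1/p$ is at most $5/3$ and the minimum is at least $1/2-1/6=1/3$. Since $\|U'y\|_1$ is the support function of $U[-1,1]^p$, this set contains the ball of radius $p/3$.

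Let $V=m^{-1/2}[U,\,-U]$, with a zero column appended if $m$ is odd. Given $y$, choose $x$ with $Ux=\sqrt m\,y/2$ and $\|x\|_\infty\le3\sqrt m\|y\|/(2p)\le5\|y\|/\sqrt m$. Then $z=(x,-x)$, padded with a zero if necessary, has the required properties. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem_hide}}\label{app_hide}

The first inequality follows from any piece with $l=h$. The second follows from the bound $|\theta_{i,l'}-\theta_{i,l}|\le\frac234^{-l}$ for $l'\ge l$.

For the last claim, fix the internal randomness of the algorithm and reveal the signs one at a time. Let $l_i$ be the number of signs revealed in row $i$. The pieces $(i,l)$ with $l\le l_i$ are then known.

Consider a query with $x_0\le0$. The piece $(i,0)$ equals $|x_i|+|x_0|\ge0$ and is at least as large as every other piece of row $i$. So $\chi(x)\ge0$, and the answer does not depend on the signs.

Consider a query with $x_0>0$. By homogeneity, take $x_0=1$. For each row with $l_i<h$, put
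$$U_i=4^{-l_i-1}\big(|x_i-\theta_{i,l_i}|+4^{-l_i-1}\big)>0 .$$
The piece $(i,l_i+1)$ is at most $U_i$. Each later piece of the row is at most $4^{-l_i-2}\big(|x_i-\theta_{i,l_i}|+\frac234^{-l_i}\big)\le U_i$. Take the first row $i$ with the largest $U_i$, and reveal its next sign. Call this trial a \emph{success} if the sign is $-1$ and $x_i\ge\theta_{i,l_i}$, or if the sign is $+1$ and $x_i<\theta_{i,l_i}$. Given the past, a success has probability $1/2$.

After a success, the new piece equals $U_i$, so $\chi(x)>0$. No unknown piece exceeds it, and any unknown piece equal to it comes later in the order. The answer to the query is thus determined by the revealed signs, and we move to the next query. After a failure, we update $l_i$ and repeat the trial for the same query, as long as unrevealed signs remain.

If $\chi<0$ at one of the first $\lceil dh/2\rceil$ query points, then all $dh$ signs have been revealed with fewer than $\lceil dh/2\rceil$ successes. This has probability at most $1/2$. \hfill$\blacksquare$

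\end{document}
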